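\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nd}{\bar d}
\newcommand{\nedges}{\bar e}

\title{A short proof of the density Corr\'adi--Hajnal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Hladk\'y and Piguet determined, for large $n$ and every $k$, how many edges an $n$-vertex graph without $k+1$ vertex-disjoint triangles can have. We give a short, self-contained proof of their theorem by induction. The proof works for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

By Mantel's Theorem, a triangle-free graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges. This is the case $k=0$ of the following problem.

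\begin{problem}\label{prob}
Find the largest number of edges in an $n$-vertex graph with no $k+1$ vertex-disjoint triangles.
\end{problem}

Erd\H{o}s~\cite{Erdos} solved Problem~\ref{prob} for $n\ge 400k^2$, and Moon~\cite{Moon} for $n\ge 9k/2+4$. The case $n=3k+3$, at the other end of the range, was treated by Akiyama and Frankl~\cite{AF} and by Brualdi and Mellendorf~\cite{BM}. For $k\le3$ the answer is known for all $n$; see~\cite{KPZ} and the references there. The corresponding minimum degree problem is settled by the theorems of Corr\'adi and Hajnal~\cite{CH} and Dirac~\cite{Dirac}: if $n\ge 3k+3$, then minimum degree at least $(n+k+1)/2$ forces $k+1$ disjoint triangles.

Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} solved Problem~\ref{prob} for all $k$ once $n$ exceeds an absolute constant. In their \emph{density Corr\'adi--Hajnal Theorem}, four different constructions take turns at being extremal. Their proof splits the graph into six parts and bounds the numbers of edges in and between the parts. It uses exchanges of up to $29$ triangles, a stability theorem from~\cite{ABHPstab}, and lengthy maximisations of functions of six variables. They suggest that the theorem may hold for all $n$, and note that their method cannot show this.

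We prove the theorem for all $n$. The idea is that a smallest counterexample has no triangle meeting many non-edges, since such a triangle could be deleted. Under this condition we need only exchanges that involve one triangle of a packing at a time. No stability argument is used, and the arithmetic reduces to comparing first differences of the four extremal functions. The proof does not rely on any of the results quoted above.

Several ingredients have earlier sources. Choosing a largest packing whose remainder has a largest matching is the starting point of~\cite{ABHP}. Exchanges with a single triangle are standard in work on Dirac's theorem; the one in Case~1 of Lemma~\ref{lem:rot} appears as \cite[Lemma~4]{WZLX}. For $n=3k+3$, an induction that deletes a triangle is also used in \cite[Lemma~2]{WZLX}. Lemma~\ref{lem:touch} is a special case of a theorem from~\cite{ABHPtur}, and we include a short proof of it.

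\subsection{Organisation of the paper}
Section~\ref{sec:result} describes the extremal graphs and states the result, Theorem~\ref{thm:main}. Section~\ref{sec:outline} fixes the notation and explains the strategy. In Section~\ref{sec:rot} we prove a sufficient condition for $k+1$ disjoint triangles, and in Section~\ref{sec:proof} we carry out the induction. This uses two further lemmas, which are proved in Section~\ref{sec:touch} and Appendix~\ref{sec:incr}. Section~\ref{sec:conc} contains some remarks.

\section{The result}\label{sec:result}

A graph is \emph{$(k+1)\times K_3$-free} if it has no $k+1$ vertex-disjoint triangles. The following constructions are those of~\cite{ABHP}.

\begin{definition}[extremal graphs]\label{def:ext}
Let $k,s\ge0$ be integers and let $n=3k+2+s$.
\begin{itemize}
\item $E_1(n,k)$ consists of a balanced complete bipartite graph on $n-k$ vertices and a set $X$ of $k$ further vertices, each adjacent to all other vertices.
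\item $E_2(n,k)$, defined for $s\ge k$, is a balanced complete bipartite graph on $n$ vertices with all edges added inside a set $X$ of $2k+1$ vertices of one class.
\item $E_3(n,k)$ has $n$ vertices, and its edges are the pairs that intersect a fixed set $X$ of $2k+1$ vertices.
\item $E_4(n,k)$, defined for $s\le 3k+2$, consists of a clique $X$ on $3k+2-s$ vertices, two independent sets $Y$ and $Y'$ of size $s$, and all edges between $Y$ and $X\cup Y'$.
\end{itemize}
For $n\in\{3k,3k+1\}$ we only need $E_4(n,k):=K_n$.
\end{definition}

In~\cite{ABHP}, $E_4(n,k)$ denotes a family of graphs with equally many edges; we have picked one member.

\begin{theorem}\label{thm:main}
Let $n$ and $k$ be integers with $0\le k\le n/3$. Every $(k+1)\times K_3$-free graph $G$ on $n$ vertices satisfies
\[
e(G)\le\max_j e\big(E_j(n,k)\big)\,,
\]
where $j$ ranges over those elements of $\{1,2,3,4\}$ for which $E_j(n,k)$ is defined.
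\end{theorem}

The bound is attained. Each triangle of $E_1$ uses a vertex of $X$, each triangle of $E_2$ or $E_3$ uses at least two vertices of $X$, and each triangle of $E_4$ lies within the $3k+2$ vertices of $X\cup Y$. So all four graphs are $(k+1)\times K_3$-free.

It is convenient to count \emph{non-edges}, that is, pairs of distinct non-adjacent vertices. Put $q(m):=\lfloor m^2/4\rfloor$. A balanced complete bipartite graph on $m$ vertices has $q(m)$ edges and $q(m-1)$ non-edges. Hence the number $g_j(k,s)$ of non-edges of $E_j(3k+2+s,k)$ is given by
\begin{equation}\label{eq:gj}
\begin{aligned}
g_1(k,s)&=q(2k+s+1)\,, & g_2(k,s)&=q(3k+s+1)-\tbinom{2k+1}{2}\,,\\
g_3(k,s)&=\tbinom{k+s+1}{2}\,, & g_4(k,s)&=s(3k+1)\,.
\end{aligned}
\end{equation}

\section{Proof outline and setup}\label{sec:outline}

\begin{setup}
We write $\nedges(G)$ for the number of non-edges of a graph $G$, and $\nd(v)$ for the number of non-edges containing the vertex $v$. A triangle \emph{meets} the non-edges that have an end in it. Thus the triangle $xyz$ meets exactly $\nd(x)+\nd(y)+\nd(z)$ non-edges. For integers $k,s\ge0$ let
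\[
g(k,s):=\begin{cases}
\min\{g_3(k,s),g_4(k,s)\} & \text{if } s\le k\,,\\
\min\{g_1(k,s),g_2(k,s)\} & \text{if } s>k\,.
\end{cases}
\]
\end{setup}

We shall show that a $(k+1)\times K_3$-free graph on $n=3k+2+s$ vertices has at least $g(k,s)$ non-edges. Deleting a triangle takes us from the parameters $(k,s)$ to $(k-1,s)$, and deleting a vertex takes us to $(k,s-1)$. In a smallest counterexample, therefore, the first differences of $g$ bound the number of non-edges met by any triangle or vertex.

When $s>k$, these two bounds are exactly what is needed to find $k+1$ disjoint triangles by Lemma~\ref{lem:rot} below. When $s\le k$, the bound for triangles is stronger and gives large degree to every vertex that lies in a triangle. If fewer than $s$ vertices lie in no triangle, we discard them and apply Lemma~\ref{lem:rot} again. Otherwise a Mantel-type count gives at least $g_4(k,s)$ non-edges.

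\section{Rotations}\label{sec:rot}

As in~\cite{ABHP}, a \emph{rotation} replaces some triangles of a packing by others. Each rotation in the next proof removes just one triangle.

\begin{lemma}\label{lem:rot}
Let $k\ge1$, and let $G$ be a graph on $n\ge 3k+3$ vertices with $\delta(G)\ge 2k+2$ and $\delta(G)>n/2$. Suppose that every triangle of $G$ meets at most $n-k-3$ non-edges, and at most $k$ non-edges if $n=3k+3$. Then $G$ contains $k+1$ vertex-disjoint triangles.
\end{lemma}

\begin{proof}
Since $\delta(G)>n/2$, every edge $ab$ lies in a triangle. Therefore $\nd(a)+\nd(b)\le n-k-3$, that is,
\begin{equation}\label{eq:sum}
\deg(a)+\deg(b)\ge n+k+1\,.
\end{equation}
Let $\T$ be a largest family of vertex-disjoint triangles, and suppose that $t:=|\T|\le k$. The set $R$ of uncovered vertices spans no triangle, and $|R|=n-3t\ge3$. Let $\M$ be a maximum matching in $G[R]$. Among all largest families, choose $\T$ so that $|\M|$ is as large as possible. We distinguish three cases.

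\smallskip
\emph{Case 1: $\M$ contains two edges $ab$ and $cd$.}
No vertex of $R$ is adjacent to both $a$ and $b$. By~\eqref{eq:sum}, these two vertices together send at least
\[
n+k+1-|R|=3t+k+1>4t
\]
edges to the triangles of $\T$. The same holds for $c$ and $d$. So some $T\in\T$ receives at least nine edges from $\{a,b,c,d\}$, and we may assume that five or six of them come from $\{a,b\}$.

If five do, then at least four come from $\{c,d\}$. Now $c$ and $d$ have a common neighbour $x$ in $T$, while $a$ and $b$ have two common neighbours in $T$. Let $z\ne x$ be one of the latter, and replace $T$ by $cdx$ and $abz$.

If six do, then at least three come from $\{c,d\}$. Now one of these vertices, say $c$, has two neighbours $x,y$ in $T$. Writing $T=xyz$, replace $T$ by $cxy$ and $abz$.

Both rotations enlarge $\T$, a contradiction.

\smallskip
\emph{Case 2: $|\M|\le1$, and $\M$ misses two vertices $u,v$ of $R$.}
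All neighbours of $u$ in $R$ are covered by $\M$, and $u$ is not adjacent to both ends of an edge of $\M$. So $u$ has at most one neighbour in $R$, and likewise for $v$. Together they send at least $2(2k+1)>4t$ edges to the triangles of $\T$, so some $xyz\in\T$ receives at least five. We may assume that $u$ is adjacent to $x,y,z$ and that $v$ is adjacent to $x,y$. After replacing $xyz$ by $vxy$, the uncovered vertices span the matching $\M\cup\{uz\}$. This contradicts the choice of $\T$.

\smallskip
\emph{Case 3: $|\M|\le1$, and $\M$ misses at most one vertex of $R$.}
As $|R|\ge 3$, we have $R=\{a,b,u\}$, where $ab$ is an edge. This forces $n=3k+3$ and $t=k$. Since $ab$ lies in a triangle, $\nd(a)+\nd(b)\le k$. The minimum degree condition gives $\nd(u)\le k$. One of $ua$ and $ub$ is a non-edge, so there are fewer than $2k$ non-edges between $R$ and the triangles of $\T$. Hence there is at most one non-edge between $R$ and some $T\in\T$. We can then write $T=xyz$ so that $u$ is adjacent to $x$ and $y$, and $z$ is adjacent to $a$ and $b$. Replacing $T$ by $uxy$ and $abz$ enlarges $\T$, a contradiction.
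\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need two more lemmas. The first deals with vertices that lie in no triangle, and is proved in Section~\ref{sec:touch}.

\begin{lemma}\label{lem:touch}
If $a$ vertices of an $n$-vertex graph $G$ lie in no triangle, then $\nedges(G)\ge a(n-a-1)$.
\end{lemma}

The second bounds the first differences of $g$, and is checked in Appendix~\ref{sec:incr}.

\begin{lemma}\label{lem:incr}
Let $k,s\ge1$ and $n=3k+2+s$.
\begin{enumerate}
\item[(a)] If $s\le k$, then $g(k,s)-g(k-1,s)\le k+s$.
\item[(b)] If $s>k$, then $g(k,s)-g(k-1,s)\le 2k+s$.
\item[(c)] If $s>k$, then $g(k,s)-g(k,s-1)\le\lfloor (n-1)/2\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le 3k+2$ we have $E_4(n,k)=K_n$, and there is nothing to prove. Since $g(k,s)$ is the number of non-edges of one of the graphs $E_j(3k+2+s,k)$, it suffices to prove the following for all $k,s\ge0$:
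\begin{equation}\label{eq:goal}
\text{every $(k+1)\times K_3$-free graph $G$ on $3k+2+s$ vertices has $\nedges(G)\ge g(k,s)$.}
\end{equation}
We use induction on $n=3k+2+s$. If $s=0$, then $g(k,s)=0$. If $k=0<s$, then $g(k,s)=q(n-1)$ and~\eqref{eq:goal} is Mantel's Theorem, which is Lemma~\ref{lem:touch} with $a=\lfloor n/2\rfloor$.

Now let $k,s\ge1$, and suppose that $G$ violates~\eqref{eq:goal}. For any triangle $T$, the graph $G-T$ is $k\times K_3$-free and has $3(k-1)+2+s$ vertices. By induction it has at least $g(k-1,s)$ non-edges. Hence
\begin{equation}\label{eq:tri}
\text{every triangle of $G$ meets fewer than $g(k,s)-g(k-1,s)$ non-edges.}
\end{equation}

\smallskip
\emph{Case 1: $s>k$.}
By~\eqref{eq:tri} and Lemma~\ref{lem:incr}(b), every triangle meets at most $2k+s-1=n-k-3$ non-edges. For every vertex $v$, induction gives $\nedges(G-v)\ge g(k,s-1)$. So $\nd(v)<\lfloor(n-1)/2\rfloor$ by Lemma~\ref{lem:incr}(c), which means that $\delta(G)\ge\lfloor n/2\rfloor+1$. Since $n\ge 4k+3$, we have $\delta(G)\ge 2k+2$ and $n>3k+3$. Lemma~\ref{lem:rot} now yields $k+1$ disjoint triangles, a contradiction.

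\smallskip
\emph{Case 2: $s\le k$.}
Let $Z$ be the set of vertices that lie in no triangle. If $|Z|\ge s$, then Lemma~\ref{lem:touch} with $a=s$ gives
\[
\nedges(G)\ge s(n-s-1)=g_4(k,s)\ge g(k,s)\,,
\]
contrary to our assumption. So $|Z|<s$, and $G':=G-Z$ has $n'\ge 3k+3$ vertices.

By~\eqref{eq:tri} and Lemma~\ref{lem:incr}(a), every triangle $T$ meets at most $k+s-1$ non-edges of $G$. Each vertex of $Z$ has a non-neighbour in $T$. Therefore the number of non-edges of $G'$ met by $T$ is at most
\[
k+s-1-|Z|=n'-2k-3\,.
\]
This number is less than $n'-k-3$, and it equals $k$ if $n'=3k+3$. Moreover, every vertex of $G'$ lies in a triangle of $G'$, so
\[
\delta(G')\ge n'-1-(n'-2k-3)=2k+2\,.
\]
As $n'\le n\le 4k+2$, we also have $\delta(G')>n'/2$. Lemma~\ref{lem:rot} yields $k+1$ disjoint triangles in $G'$, again a contradiction.
\end{proof}

\section{Graphs with no triangle touching a given set}\label{sec:touch}

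The argument is a variant of the familiar proof of Mantel's Theorem that deletes the two ends of an edge.

\begin{proof}[Proof of Lemma~\ref{lem:touch}]
We use induction on $a$, the case $a=0$ being trivial. Let $A$ be a set of $a\ge1$ vertices that lie in no triangle, and let $z\in A$.

If $z$ has no neighbour outside $A$, then $\nd(z)\ge n-a$. Applying induction to $G-z$ and $A\setminus\{z\}$ gives
\[
\nedges(G)\ge (a-1)(n-a-1)+(n-a)>a(n-a-1)\,.
\]
Otherwise, let $y\notin A$ be a neighbour of $z$. Each of the other $n-2$ vertices is non-adjacent to $y$ or to $z$. Applying induction to $G-\{y,z\}$ and $A\setminus\{z\}$ gives
\[
\nedges(G)\ge (a-1)(n-a-2)+(n-2)=a(n-a-1)\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{The Corr\'adi--Hajnal Theorem.}
For $n=3k+3$, the condition $\delta(G)\ge 2k+2$ alone gives the conclusion of Lemma~\ref{lem:rot}, by~\cite{CH}. We imposed the extra condition on triangles because the induction supplies it at no cost, and with it the case takes only a few lines.

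\medskip
\noindent\textbf{Larger cliques.}
The analogue of Problem~\ref{prob} for $K_4$ was solved asymptotically by Hou, Hu, Liu and Zhang~\cite{HHLZ}. Deleting a vertex or a copy of $K_r$ from a smallest counterexample makes sense for every $r$. It would be interesting to know whether a version of Lemma~\ref{lem:rot} then leads to an exact result for $K_4$.

\appendix
\section{First differences}\label{sec:incr}

We use the identities $q(m)-q(m-1)=\lfloor m/2\rfloor$ and $q(m)-q(m-2)=m-1$. For $s\ge k$ and $n=3k+2+s$, the graph $E_2(n,k)$ has $q(n)-(2k+1)(n-2k-1)=q(s-k)$ more edges than $E_3(n,k)$. Thus
\begin{equation}\label{eq:g2}
g_2(k,s)=g_3(k,s)-q(s-k)\,.
\end{equation}
From~\eqref{eq:gj} and~\eqref{eq:g2} we read off the differences in the first variable:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
j & 1 & 2 & 3 & 4\\ \hline
g_j(k,s)-g_j(k-1,s) & 2k+s & k+s+\lfloor (s-k+1)/2\rfloor & k+s & 3s
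\end{array}
\end{equation}
We also need two values at the boundary between the two ranges in the definition of $g$. For $k\ge1$,
\begin{equation}\label{eq:boundary}
g(k,k)=g_3(k,k)=g_2(k,k)\qquad\text{and}\qquad g(k-1,k)=g_3(k-1,k)\,.
\end{equation}
Both follow from~\eqref{eq:g2}, since $q(0)=q(1)=0$ and
\[
g_4(k,k)-g_3(k,k)=k^2\ge0\,,\qquad g_1(k-1,k)-g_3(k-1,k)=q(k-1)\ge0\,.
\]

\begin{proof}[Proof of Lemma~\ref{lem:incr}]
(a) If $g(k-1,s)=g_3(k-1,s)$, the bound follows from $g(k,s)\le g_3(k,s)$ and~\eqref{eq:table}. Otherwise $s\le k-1$ by~\eqref{eq:boundary}, and $g(k-1,s)=g_4(k-1,s)$. Summing the differences~\eqref{eq:table} from the pair $(s,s)$ onwards gives
\[
0>g_4(k-1,s)-g_3(k-1,s)=s^2+\sum_{i=s+1}^{k-1}(2s-i)\,.
\]
Some summand is negative, so $k>2s$. Hence
\[
g(k,s)-g(k-1,s)\le g_4(k,s)-g_4(k-1,s)=3s<k+s\,.
\]

(b) If $g(k-1,s)=g_1(k-1,s)$, the bound follows from $g(k,s)\le g_1(k,s)$ and~\eqref{eq:table}. Otherwise $g(k-1,s)=g_2(k-1,s)$. Since $g_1(0,s)=g_2(0,s)$, summing~\eqref{eq:table} gives
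\[
0>g_2(k-1,s)-g_1(k-1,s)=\sum_{i=1}^{k-1}\Big(\Big\lfloor\frac{s-i+1}{2}\Big\rfloor-i\Big)\,.
\]
Some summand is negative, and the summands decrease with $i$. So $\lfloor(s-k+1)/2\rfloor<k$, and hence
\[
g(k,s)-g(k-1,s)\le g_2(k,s)-g_2(k-1,s)<2k+s\,.
\]

(c) We have $g(k,s-1)=g_j(k,s-1)$ for some $j\in\{1,2\}$. This holds by definition if $s-1>k$, and by~\eqref{eq:boundary} if $s-1=k$. Therefore $g(k,s)-g(k,s-1)\le g_j(k,s)-g_j(k,s-1)$. By~\eqref{eq:gj}, the right-hand side equals $\lfloor(n-k-1)/2\rfloor$ if $j=1$, and $\lfloor(n-1)/2\rfloor$ if $j=2$.
\end{proof}

\end{document}
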